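\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Ord}[1]{{\mathcal O}\left(#1\right)}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{df}{Definition}

\title[Weighted histories in graph and hypergraph evolution models]
{Uniform enumeration of weighted histories and phase transitions in graph and hypergraph evolution models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count time-stamped construction sequences, called histories, of graphs and hypergraphs that grow by one vertex or one edge per step. The number of possible edges on $k$ vertices may be any polynomial in $k$, of degree $d\ge1$, and each vertex carries a weight $\alpha$. We obtain one asymptotic formula for the weighted number of histories of length $n$, with an error term, that holds uniformly for all $\alpha\ge1$. Azzouz, Bodini, Durand and Gittenberger found the leading term for two models with $d=2$ and left growing weights and hypergraphs open.

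For the number of vertices we prove a local limit theorem, a central limit theorem with the optimal rate, an expansion of the mean with vanishing error, and a Poisson law at $\alpha\asymp n^{d+1}$. For graphs we locate two phase transitions exactly: connectivity is lost at $\alpha\asymp n/\log^2n$, and the giant component disappears at an explicit multiple of $n^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A multigraph can be built in discrete time by creating, at each step, either a vertex or an edge on the vertices already present. The record of such a construction is called a history. Azzouz, Bodini, Durand and Gittenberger~\cite{ABDG,ABDG0} studied uniformly random histories of length $n$ in two models. In their UIG-model there are $\binom k2$ possible edges on $k$ vertices, and in their DIG-model there are $k^2$. The main theorems of~\cite{ABDG} give, for each model, the leading term of the number of histories and a central limit theorem for the number of vertices, which is of order $n/\log n$. The proofs rest on a Bessel series in one case and on a closed form for a Borel transform in the other.

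To obtain more vertices one gives each of them a weight $\alpha$. Fixed weights are discussed in~\cite[Section~4]{ABDG}, where a crossover at $\alpha\asymp n^2$ is predicted heuristically. An analysis that is uniform in $\alpha$ and the description of phase transitions are posed there as open problems. So are the two remaining graph models and the extension to hypergraphs.

Histories with a given number of vertices are counted by Comtet's generalized Stirling numbers~\cite{Comtet}. If there are $k$ possible edges on $k$ vertices, these are the Stirling numbers of the second kind. That case is classical and we claim nothing new for it. See~\cite{MW,Temme} for uniform asymptotics, \cite{Harper,HLZ} for limit theorems, and~\cite{KMP} for weights proportional to $n$. For quadratic rules, the closest work besides~\cite{ABDG} is that of Gawronski, Littlejohn and Neuschel~\cite{GLN1,GLN2}. They prove local limit theorems for the Chebyshev--Stirling and Legendre--Stirling numbers with $m$ vertices, multiplied by $(2m)!$. This determines these numbers when $m$ is within $\Ord{\sqrt n}$ of one particular multiple of $n$. They point out that their method does not extend to general Jacobi--Stirling numbers. We know of no comparable result for rules of degree three or more. Processes in which a vertex is created with a prescribed probability, as in~\cite{Krapivsky}, lead to a different distribution on histories.

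Our contributions are of three kinds. First, let the number of possible edges on $k$ vertices be any polynomial $w(k)=c(k+b)^d+\Ord{k^{d-2}}$. We find the asymptotic number of histories with $m$ vertices whenever $m$ and $n-m$ tend to infinity, at any relative speed (Theorem~\ref{thm:T}). We deduce our main result (Theorem~\ref{thm:Z}): \emph{uniformly for all $\alpha\ge1$}, the total weight of the histories of length $n$ satisfies
\[
Z_n(\alpha)\sim\frac{\alpha^n\,e^{-d(n+b)(1-1/I)}}{(1-\tau)^{n+b}\sqrt{1+\tau I}},
\qquad\text{where}\quad
I=\int_0^1\frac{\mathrm dt}{1-\tau t^d},\quad
\frac{1-\tau}{\tau I^d}=\frac{\alpha}{c(n+b)^d}.
\]
For fixed $\alpha$ the relative error is $\Ord{n^{-1}\log^2n}$. Both enumeration theorems of~\cite{ABDG} are special cases with $d=2$ and $\alpha=1$.

Second, we determine the distribution of the number of vertices for all these weights (Theorem~\ref{thm:U} and Corollary~\ref{cor:phases}). This proves the predicted crossover, and it confirms and refines a numerical observation of~\cite{ABDG} about the mean. Third, for the four graph models we find the thresholds for the giant component and for connectivity (Theorems~\ref{thm:giant} and~\ref{thm:conn}).

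The difficulty lies in Cauchy's integral for the number of histories. For large weights its integrand is Gaussian near the saddle point. For small weights the saddle point is so close to a row of poles that this fails. We cover both situations by comparing the integrand with that of the Cahen--Mellin formula for $e^{-\lambda}$. Comparison with an exactly known integral is a standard device of uniform asymptotics, applied to Stirling numbers by Temme~\cite{Temme}. Our comparison requires no closed form for a generating function.

\medskip
Section~\ref{sec:model} defines the model and counts histories with a given number of vertices. Section~\ref{sec:weighted} sums over the number of vertices, and Section~\ref{sec:vertices} derives the limit laws. Section~\ref{sec:components} treats connected components.

\subsubsection*{Notations and facts}
The letters $C$ and $\delta$ denote positive constants that may change from line to line. Unless a further parameter is declared fixed, these and all implied constants depend only on the polynomial $w$. Logarithms are principal values. We put
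\[
I=I(\tau)=\int_0^1\frac{\mathrm dt}{1-\tau t^d}=\sum_{j\ge0}\frac{\tau^j}{dj+1}.
\]
This function maps $(0,1)$ increasingly onto $(1,\infty)$. Its series shows that, for $0<\tau<1$,
\begin{equation}\label{I-facts}
\tau(1-\tau)I'=\frac{1-(1-\tau)I}{d}\asymp\tau,\qquad
I-1\asymp\tau I,\qquad
I=\frac1d\log\frac1{1-\tau}+\Ord1 .
\end{equation}
The last estimate also holds for complex $|\tau|<1$.

Let $B(y)=y-\lfloor y\rfloor-\frac12$. The remainder in Stirling's formula is~\cite[Chapter~8]{Olver}
\[
\mu(u):=\log\Gamma(u)-\left(u-\tfrac12\right)\log u+u-\tfrac12\log2\pi=-\int_0^\infty\frac{B(y)}{y+u}\dd y .
\]
As $B$ has a bounded primitive, we have in the sector $|\arg u|\le2\pi/3$
\begin{equation}\label{mu-facts}
|\mu(u)|\le C|u|^{-1},\qquad|\mu'(u)|\le C\min\left(|u|^{-1},|u|^{-2}\right).
\end{equation}
Moreover, $e^{\mu(u)}\sim(2\pi u)^{-1/2}$ as $u\to0$ in this sector.

\section{The model: polynomial growth rules}\label{sec:model}

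\begin{df}
A \emph{growth rule} is a real polynomial $w$ of degree $d\ge1$ with $w(k)\ge0$ for all integers $k\ge0$. We define $c>0$ and $b\in\mathbb R$ by requiring that $w(k)-c(k+b)^d$ have degree at most $d-2$. A \emph{history} is a sequence of steps, starting with no vertices. If $k$ vertices are present, a step either creates a vertex or creates one of $w(k)$ possible edges, repetitions being allowed.
\end{df}

If $w(k)$ is not an integer, it is read as the weight of an edge step. The number of histories with $n$ steps and $m$ vertices is
\begin{equation}\label{T-def}
T_{n,m}=[t^{n-m}]\prod_{k=0}^m\frac1{1-w(k)t}.
\end{equation}
The main examples are listed below. We call the first four the \emph{graph models}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
edges & $w(k)$ & $c$ & $b$\\\hline
undirected, no loops (UIG) & $\binom k2$ & $1/2$ & $-1/2$\\
undirected, with loops & $\binom{k+1}2$ & $1/2$ & $1/2$\\
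directed, no loops & $k(k-1)$ & $1$ & $-1/2$\\
directed, with loops (DIG) & $k^2$ & $1$ & $0$\\
$d$-element subsets & $\binom kd$ & $1/d!$ & $-(d-1)/2$\\
ordered $d$-tuples & $k^d$ & $1$ & $0$
\end{tabular}
\end{center}
The rule $w(k)=k(k+2\gamma-1)$ with $\gamma\ge0$ gives the Jacobi--Stirling numbers.

Throughout we write
\[
\nu=n+b,\qquad M=m+b,\qquad N=n-m=\nu-M .
\]
Let $m$ be so large that $M>0$ and $w(k)<w(m)$ for $0\le k<m$, and put $r_k=w(k)/w(m)$. For $\Re z>0$ define
\[
K(z)=-\sum_{k=0}^m\log\left(1-r_ke^{-z}\right),\qquad
K_0(z)=-\int_0^1\log\left(1-t^de^{-z}\right)\dd t=\sum_{j\ge1}\frac{e^{-jz}}{j(dj+1)} .
\]
With $I$ evaluated at $e^{-z}$, the series gives
\begin{equation}\label{K0}
K_0=-\log(1-e^{-z})-d(I-1),\qquad K_0'=1-I,\qquad
K_0''=\frac1d\left(\frac1{1-e^{-z}}-I\right).
\end{equation}
The first lemma approximates $K$ uniformly, even next to its singularity at $z=0$.

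\begin{lemma}\label{lem:product}
As $m\to\infty$, uniformly for $\Re z>0$ and $|\Im z|\le\pi$,
\[
K(z)=MK_0(z)-\tfrac12\log(1-e^{-z})+\mu(Mz/d)+\Ord{1/M}.
\]
\end{lemma}

\begin{proof}
Write $w(k)=c\bigl((k+b)^d+p(k+b)\bigr)$ with $\deg p\le d-2$. If $t=(k+b)/M\in[0,1]$, then
\[
r_k-t^d=\frac{p(Mt)-t^dp(M)}{M^d+p(M)}=\Ord{\frac{1-t}{M^2}},
\]
because the numerator vanishes at $t=1$ and has $t$-derivative $\Ord{M^{d-2}}$. Since $|1-t^de^{-z}|\ge1-t$, replacing $r_k$ by $t^d$ changes a term of $K$ by $\Ord{M^{-2}}$. The ranges $0\le k\le m$ and $-b\le k\le m$ differ by $\Ord1$ terms of size $\Ord{1/M}$. Hence
\[
K(z)=\sum_{0\le j\le M}g(j)+\Ord{1/M},\qquad g(y)=-\log\left(1-(1-y/M)^de^{-z}\right).
\]
As $g(M)=0$, Euler's summation formula gives
\[
\sum_{0\le j\le M}g(j)=MK_0(z)-\tfrac12\log(1-e^{-z})+\int_0^MB(y)g'(y)\dd y .
\]
A function $h$ with $h=\Ord{1/M}$ and $h'=\Ord{M^{-2}}$ satisfies $\int_0^MBh=\Ord{1/M}$, by integration by parts. We call such a function negligible.

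Fix a small $z_0>0$. If $|z|\ge z_0$, then $|1-t^de^{-z}|\ge\delta$ for $t\in[0,1]$. So $g'$ is negligible, and $\mu(Mz/d)=\Ord{1/M}$ by~\eqref{mu-facts}.

If $|z|<z_0$, we factor $e^z-t^d$ and obtain, with $t=1-y/M$,
\[
g'(y)=-\frac1M\sum_{\zeta^d=1}\frac{\zeta}{e^{z/d}-\zeta t}.
\]
The terms with $\zeta\ne1$ are negligible. The term with $\zeta=1$ is $-1/(y+u)$, where $u=M(e^{z/d}-1)$. As $|u|\le M/2$, it contributes $\mu(u)+\Ord{1/M}$ to the integral. Finally, $|u-Mz/d|\le CM|z|^2\le\frac12|Mz/d|$. The segment from $u$ to $Mz/d$ therefore lies in the sector of~\eqref{mu-facts}, and $\mu(u)-\mu(Mz/d)=\Ord{M|z|^2/|Mz|^2}=\Ord{1/M}$.
\end{proof}

Next we introduce the comparison integrand. For $\lambda>0$ and real $\xi$ let
\[
\phi(\xi)=(1+i\xi)\log(1+i\xi)-i\xi,\qquad
Y_\lambda(\xi)=\sqrt{\frac\lambda{2\pi}}\;\frac{\exp\bigl(\lambda\phi(\xi)+\mu(\lambda+i\lambda\xi)\bigr)}{\sqrt{1+i\xi}} .
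\]

\begin{lemma}\label{lem:model}
For every $\lambda>0$ we have $\int_{\mathbb R}Y_\lambda(\xi)\dd\xi=1$. If $\lambda\le1$, then
\[
|Y_\lambda(\xi)|\le C\left(\lambda+\frac1{1+|\xi|}\right)e^{-\delta\lambda|\xi|}.
\]
If $\lambda\ge1$ and $y=\sqrt\lambda\,\xi$, then
\[
|Y_\lambda(\xi)|\le C\sqrt\lambda\,e^{-\delta|y|},\qquad|\Im Y_\lambda(\xi)|\le C\left(|y|+|y|^3\right)e^{-\delta|y|}.
\]
\end{lemma}

\begin{proof}
With $u=\lambda+i\lambda\xi$ we have $Y_\lambda(\xi)=\frac\lambda{2\pi}e^\lambda\Gamma(u)\lambda^{-u}$. So the first claim is the Cahen--Mellin formula $\frac1{2\pi i}\int_{\Re u=\lambda}\Gamma(u)\lambda^{-u}\dd u=e^{-\lambda}$.

From $\phi(0)=\phi'(0)=0$ and $\phi''=-1/(1+i\xi)$ we get $\Re\phi\le-\delta\min(\xi^2,|\xi|)$ and $\Im\phi=\Ord{|\xi|^3}$. Together with $|e^{\mu(u)}|\le C(1+|u|^{-1/2})$, this gives both bounds on $|Y_\lambda|$. For $\lambda\ge1$, \eqref{mu-facts} yields $\Im\mu(u)=\Ord{|\xi|}$. Thus $Y_\lambda$ has argument $\Ord{|\xi|+\lambda|\xi|^3}$, which proves the last bound.
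\end{proof}

\subsection{Asymptotic analysis}

\begin{theorem}[Histories with a given number of vertices]\label{thm:T}
Let $w$ be a growth rule. Define $\tau\in(0,1)$ by $I(\tau)=\nu/M$, and put $D=M-\nu(1-\tau)$. There is $m_0$ such that, uniformly for $n>m\ge m_0$,
\[
T_{n,m}=\frac{1}{(1-\tau)^M\sqrt{2\pi D/d}}\left(\frac{w(m)}{e^d\,\tau}\right)^{N}
\left(1+\Ord{\frac{\min(n/m,\log m)}{m}+\frac1N}\right).
\]
\end{theorem}

\begin{proof}
Put $\beta=-\log\tau$ and $V=MK_0''(\beta)$. By~\eqref{K0} we have $N+MK_0'(\beta)=0$ and $(1-\tau)V=D/d$, and the claimed main term equals
\[
A=w(m)^N\frac{e^{N\beta+MK_0(\beta)}}{\sqrt{2\pi(1-\tau)V}} .
\]
With $z=\beta+i\theta$, Cauchy's formula gives $T_{n,m}=\frac{w(m)^N}{2\pi}\int_{-\pi}^\pi e^{Nz+K(z)}\dd\theta$. By Lemma~\ref{lem:product},
\begin{equation}\label{cauchy}
\frac{T_{n,m}}A=\sqrt{\frac V{2\pi}}\int_{-\pi}^\pi\exp\Bigl(P(\theta)+a(\theta)+\mu(Mz/d)+\Ord{1/M}\Bigr)\dd\theta,
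\end{equation}
where
\[
P(\theta)=iN\theta+M\bigl(K_0(z)-K_0(\beta)\bigr),\qquad a(\theta)=-\frac12\log\frac{1-e^{-z}}{1-\tau}.
\]
Note that $P(0)=P'(0)=a(0)=0$ and $P''(0)=-V$. Fix a small constant $\beta_0\le1/4$.

\medskip\noindent
\emph{Step 1: The range $\beta\ge\beta_0$.}
Here $N\asymp M\tau\asymp V$ and $\mu(Mz/d)=\Ord{1/M}$. The functions $a,a',a''$ are bounded, and $P'''$ and $P^{(4)}$ are $\Ord N$. Since the series for $K_0$ has positive coefficients,
\[
\Re P(\theta)\le-\frac{M\tau}{d+1}(1-\cos\theta)\le-\delta N\theta^2 .
\]
Apply the inequality $|e^{x}-e^{x_0}(1+x-x_0)|\le|x-x_0|^2\max(|e^x|,|e^{x_0}|)$ to $x=P+a$ and $x_0=-V\theta^2/2$. For $|\theta|\le\pi$ this gives
\[
e^{P+a}=e^{-V\theta^2/2}\left(1+a'(0)\theta+\tfrac16P'''(0)\theta^3\right)+\Ord{(\theta^2+N\theta^4+N^2\theta^6)e^{-\delta N\theta^2}}.
\]
The odd terms integrate to zero, so $T_{n,m}/A=1+\Ord{1/N+1/M}$.

\medskip\noindent
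\emph{Step 2: Comparison of the integrands for $M^{-3}\le\beta<\beta_0$.}
Let $\ell=\log(1/\beta)$ and $\eta=\beta\ell$. Then $\ell\le3\log M$, and $\ell\le Cn/m$ by~\eqref{I-facts}. It therefore suffices to prove $T_{n,m}/A=1+\Ord{\ell/M}$ in this range.

Put $H(z)=zK_0''(z)$. For $\Re z>0$ and $|z|\le1$, equations~\eqref{I-facts} and~\eqref{K0} give $I(e^{-z})=\Ord{\log(2/|z|)}$, then $K_0''=\Ord{|z|^{-1}}$, and then $K_0'''=\Ord{|z|^{-2}}$. Since $H=\frac1d\bigl(z/(1-e^{-z})-zI(e^{-z})\bigr)$, it follows that
\begin{equation}\label{H}
H(\beta)=\frac1d+\Ord\eta,\qquad H'(z)=\Ord{\log\frac2{|z|}},\qquad H''(z)=\Ord{\frac1{|z|}}.
\end{equation}
We choose
\[
\lambda=V\beta^2=M\beta H(\beta)=\frac{M\beta}d\bigl(1+\Ord\eta\bigr).
\]
For small $\beta_0$ we have $\lambda\asymp M\beta$, and so $\eta/\lambda\asymp\ell/M$.

Substitute $\theta=\beta\xi$, so that $z=\beta(1+i\xi)$. Then~\eqref{cauchy} becomes the integral of $Y_\lambda e^{R+E}$ over $|\xi|\le\pi/\beta$, where $R=R_1+R_2$ and
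\begin{gather*}
R_1=P(\beta\xi)-\lambda\phi(\xi),\qquad
R_2=-\frac12\log\frac{1-e^{-z}}z+\frac12\log\frac{1-e^{-\beta}}\beta,\\
E=\mu(Mz/d)-\mu(\lambda+i\lambda\xi)+\Ord{1/M}.
\end{gather*}
The two arguments of $\mu$ have ratio $1+\Ord\eta$, so~\eqref{mu-facts} yields
\begin{equation}\label{E}
|E|\le C\eta\min(1,1/\lambda)+C/M\le C\ell/M .
\end{equation}
Now let $|z|\le1$. We have $R_1(0)=R_1'(0)=0$ and
\[
R_1''(\xi)=-M\beta\,\frac{H(z)-H(\beta)}{1+i\xi}.
\]
By~\eqref{H}, the difference $H(z)-H(\beta)$ is $\Ord{\eta|\xi|}$. Its real part is $\Ord{\beta\xi^2}$, because $H'(\beta)$ is real. Hence $R_1''=\Ord{\lambda\eta\min(1,|\xi|)}$ and $\Re R_1''=\Ord{\lambda\eta\xi^2}$. The function $\log((1-e^{-z})/z)$ is analytic in $|z|<2\pi$ and real on the real axis, so $R_2=\Ord{\beta|\xi|}$ and $\Re R_2=\Ord{\beta^2\xi^2}$. Altogether,
\begin{equation}\label{R}
|R|\le C\eta\left(|\xi|+\lambda\min(\xi^2,|\xi|^3)\right),\qquad|\Re R|\le C\eta\left(\xi^2+\lambda\xi^4\right).
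\end{equation}

\medskip\noindent
\emph{Step 3: Evaluation of the integral for $M^{-3}\le\beta<\beta_0$.}
Let $\xi_0=\log^2M/\min(\lambda,\sqrt\lambda)$. Then $\beta\xi_0=\Ord{M^{-1/2}\log^2M}$, so~\eqref{R} applies for $|\xi|\le\xi_0$. It shows that $R=\Ord{M^{-1/2}\log^7M}$ there.

The modulus of the exact integrand is a constant multiple of $\prod_k|1-r_k\tau e^{-i\theta}|^{-1}$, which decreases in $|\theta|\le\pi$. For $\xi_0\le|\xi|\le\pi/\beta$ it is therefore at most $C|Y_\lambda(\xi_0)|\le C\sqrt M\,e^{-\delta\log^2M}$. This range has length $\Ord{M^3}$ and so contributes $\Ord{1/M}$. By Lemma~\ref{lem:model}, also $\int_{|\xi|>\xi_0}|Y_\lambda|=\Ord{1/M}$. Since $T_{n,m}/A$ is real and $\int Y_\lambda=1$, we obtain
\begin{equation}\label{reduced}
\frac{T_{n,m}}A-1=\Re\int_{-\xi_0}^{\xi_0}Y_\lambda\left(e^R-1\right)\dd\xi+\Ord{\sup|E|\int_{\mathbb R}|Y_\lambda|\dd\xi}+\Ord{\frac1M}.
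\end{equation}

Suppose that $\lambda\le1$. By Lemma~\ref{lem:model} and~\eqref{R}, the first term is $\Ord{\eta/\lambda}$. Further, $\int|Y_\lambda|=\Ord{\log(2/\lambda)}$, and $|E|\le C(\lambda\ell+1)/M$ by~\eqref{E}. As $\lambda\log(2/\lambda)=\Ord1$ and $\log(2/\lambda)=\Ord\ell$, the second term is $\Ord{\ell/M}$.

Suppose that $\lambda\ge1$. Then $\int|Y_\lambda|=\Ord1$, and the second term is again $\Ord{\ell/M}$. For the first term we use
\[
\Re\left(Y_\lambda(e^R-1)\right)=\Re Y_\lambda\,\Re R-\Im Y_\lambda\,\Im R+\Ord{|Y_\lambda||R|^2}.
\]
With $y=\sqrt\lambda\,\xi$, the bounds~\eqref{R} give $|R|\le C\eta\lambda^{-1/2}(|y|+|y|^3)$ and $|\Re R|\le C\eta\lambda^{-1}(y^2+y^4)$. By Lemma~\ref{lem:model}, each of the three terms has integral $\Ord{\eta/\lambda}$. In both cases~\eqref{reduced} is $\Ord{\ell/M}$, as required.

\medskip\noindent
\emph{Step 4: The range $\beta<M^{-3}$.}
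Here $\log m\le Cn/m$. Keep $m$ fixed and let $N$ vary. Since $r_m=1$, the number $T_{m+N,m}/w(m)^N$ increases with $N$ to the limit $\Pi=\prod_{k<m}(1-r_k)^{-1}$. Letting $z\downarrow0$ in Lemma~\ref{lem:product}, we find
\[
\Pi=\lim_{z\downarrow0}(1-e^{-z})e^{K(z)}=e^{MK_0(0)}\sqrt{\frac d{2\pi M}}\,\bigl(1+\Ord{1/M}\bigr).
\]
For $\beta\le M^{-2}$, the quantities $N\beta$, $M(K_0(\beta)-K_0(0))$ and $D/M-1$ are all $\Ord{M\beta\log(1/\beta)}$. Hence $A/w(m)^N=\Pi\,(1+\Ord{\log M/M})$ throughout this range.

By~\eqref{I-facts}, some integer $N_1$ corresponds to a value $\beta\in[M^{-3},M^{-2}]$. Step~3 shows that $T_{m+N_1,m}/w(m)^{N_1}=\Pi\,(1+\Ord{\log M/M})$. By monotonicity the same estimate holds for all $N\ge N_1$, which finishes the proof.
\end{proof}

\section{The weighted number of histories}\label{sec:weighted}

For $\alpha>0$ let $Z_n(\alpha)=\sum_mT_{n,m}\alpha^m$. Define $\tau=\tau_{n,\alpha}$ and $\sigma=\sigma_{n,\alpha}>0$ by
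\begin{equation}\label{saddle}
\frac{1-\tau}{\tau I(\tau)^d}=\frac\alpha{c\nu^d},\qquad
\sigma^2=\frac{\nu\,\bigl(1-(1-\tau)I\bigr)}{d\,I\,(1+\tau I)}\asymp\frac{\nu\tau}{I^2}.
\end{equation}
The left side of the first equation decreases from $\infty$ to $0$ on $(0,1)$, so $\tau$ is unique.

As in~\cite{ABDG}, we sum over $m$ by the discrete Laplace method. The new point is that all estimates are made on the scale $\sigma^2$, which keeps them uniform in $\alpha$. Regard $M\in(0,\nu)$ as a real variable. In Lemma~\ref{lem:phase} and Proposition~\ref{prop:profile}, the symbols $N,\tau,I,D$ denote the functions of $M$ given by Theorem~\ref{thm:T}. Put
\[
F(M)=N\log\frac{cM^d}{e^d\tau}-M\log(1-\tau)+(M-b)\log\alpha,\qquad G(M)=-\frac12\log\frac{2\pi D}d .
\]
Since $w(m)^N=(cM^d)^Ne^{\Ord{n/m^2}}$, Theorem~\ref{thm:T} gives, for $m_0\le m<n$,
\begin{equation}\label{summand}
\alpha^mT_{n,m}=e^{F(M)+G(M)+\Ord{n/m^2}}\left(1+\Ord{\frac{\min(n/m,\log m)}m+\frac1N}\right).
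\end{equation}

\begin{lemma}\label{lem:phase}
We have
\[
F'(M)=\log\frac{\alpha\tau}{cM^d(1-\tau)},\qquad F''(M)=-\frac1v,\qquad\text{where }\ v=\frac D{d(1+\tau I)}.
\]
Moreover, $D\asymp MN/\nu$ and $1/v\asymp\nu/M^2+1/N$. Uniformly on $(0,\nu)$,
\[
v'=\Ord1,\quad F'''=\Ord{v^{-2}},\quad F^{(4)}=\Ord{v^{-3}},\quad G'=\Ord{v^{-1}},\quad G''=\Ord{v^{-2}}.
\]
\end{lemma}

\begin{proof}
We have $F=N\log(cM^d)+N\beta+MK_0(\beta)+(M-b)\log\alpha$, and this expression is stationary in $\beta=-\log\tau$. Differentiating it and using~\eqref{K0} gives $F'$. Put $\psi=(1-\tau)I$, so that $D=M(1-\psi)$. From $I=\nu/M$ and~\eqref{I-facts} we get $\tau'=-d\cdot\tau(1-\tau)I/D$. Therefore
\[
F''=-\frac{d\cdot I}D-\frac dM=-\frac{d(I+1-\psi)}D=-\frac1v .
\]
The orders of $D$ and $v$ follow from $1-\psi\asymp\tau\asymp N/\nu$ and $1+\tau I\asymp I$.

Let $\partial=v\,\frac{\mathrm d}{\mathrm dM}$. Then
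\begin{equation}\label{partial}
\partial\tau=-\frac{\tau(1-\tau)I}{1+\tau I}.
\end{equation}
As $v'=\partial\log v$ and $G'=-(\partial\log D)/(2v)$, the remaining claims follow once we know that $\partial^j\log v$ and $\partial^j\log D$ are bounded for $j=1,2$.

For $\tau\le1/2$ this is clear from~\eqref{partial}, because $v/(\nu\tau)$ and $D/(\nu\tau)$ are smooth positive functions of $\tau\in[0,1/2]$. For $\tau\ge1/2$ put $\iota=1/I=M/\nu$. Then $D=\nu\iota(1-\psi)$ and $v=\iota D/(d(\iota+\tau))$, while
\[
\partial\tau=-\frac{\tau(1-\tau)}{\iota+\tau},\qquad
\partial\log\iota=\frac{\iota(1-\psi)}{d(\iota+\tau)},\qquad
\partial\log\psi=\frac\tau{\iota+\tau}-\partial\log\iota .
\]
So the quantities in question are polynomials in $\tau$, $\iota$, $\psi$, $(\iota+\tau)^{-1}$ and $(1-\psi)^{-1}$. All five are bounded for $\tau\ge1/2$.
\end{proof}

Thus $F$ is concave, and its maximum is at $M_*=\nu/I(\tau_{n,\alpha})$. A star marks values at this point, so $\tau_*=\tau_{n,\alpha}$ and $v_*=\sigma^2$. From $F'(M_*)=0$ we obtain
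\begin{equation}\label{Fstar}
e^{F_*}=\alpha^n(1-\tau_*)^{-\nu}e^{-dN_*},\qquad\sqrt{2\pi}\,\sigma e^{G_*}=(1+\tau_*I_*)^{-1/2}.
\end{equation}

\begin{prop}\label{prop:profile}
There is $\sigma_0$ such that the following holds whenever $\sigma\ge\sigma_0$. Uniformly for all integers $m$, with $y=(M-M_*)/\sigma$,
\[
\alpha^mT_{n,m}=e^{F_*+G_*}\left(e^{-y^2/2}\left(1+\frac{g_1y+g_3y^3}\sigma\right)+\Ord{\frac{e^{-\delta|y|}}{\sigma^2}}\right).
\]
Here $g_1=\sigma^2G'(M_*)$ and $g_3=\sigma^4F'''(M_*)/6$ are bounded.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:phase}, the numbers $M_*$, $N_*$ and $M_*^2/\nu$ are all at least $\delta\sigma^2$. In particular $n$ is large. Put $h=|M-M_*|=\sigma|y|$.

\emph{The central range $|y|\le\sigma^{1/4}$.}
Since $v'$ is bounded, $v\asymp\sigma^2$ here. So the errors in~\eqref{summand} are $\Ord{\sigma^{-2}}$, and Taylor's theorem gives
\[
F+G=F_*+G_*-\frac{y^2}2+\frac{g_1y+g_3y^3}\sigma+\Ord{\frac{y^2+y^4}{\sigma^2}}.
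\]
Exponentiating proves the claim in this range.

For $|y|>\sigma^{1/4}$ the Gaussian term is absorbed by the error term. It therefore suffices to show $\alpha^mT_{n,m}\le Ce^{F_*+G_*-\delta|y|}$ with a possibly larger $\delta$, since $\sigma^2\le y^8$. We may assume $0\le m\le n$. For $m_0\le m<n$, the estimate $D\asymp MN/\nu$ gives $D\ge\delta$ and $D_*\le C(D+h)$. Hence~\eqref{summand} implies
\begin{equation}\label{upper}
\alpha^mT_{n,m}\le C\sqrt{1+h}\;e^{F(M)+G_*+Cn/m^2}.
\end{equation}
This also holds for $m=n$, because $F(M)\to n\log\alpha$ as $M\uparrow\nu$ and $D_*\le CN_*$.

\emph{The range $|y|>\sigma^{1/4}$, $M\ge M_*/2$.}
Here $n/m^2$ is bounded. Between $M$ and $M_*$ we have $v\le\sigma^2+Ch$, so
\[
F_*-F(M)\ge\frac{h^2}{2(\sigma^2+Ch)}\ge\delta|y| .
\]
Since $h\le|y|^5$, the bound follows from~\eqref{upper}.

\emph{The range $M<M_*/2$.}
As $|y|\le Cn$, it suffices to prove the bound $Ce^{F_*+G_*-\delta n}$. For $m\ge m_0$ we use $-F''(u)\ge\delta\nu/u^2$ to get
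\[
F_*-F(M)\ge\delta\nu\int_M^{2M}\frac{u-M}{u^2}\dd u=\delta\nu\left(\log2-\tfrac12\right).
\]
After enlarging $m_0$, the term $Cn/m^2$ in~\eqref{upper} is at most half of this, and the bound follows.

For $m<m_0$ we have $\alpha^mT_{n,m}\le C^n\max(1,\alpha)^{m_0}$. Put $x=\alpha/(1-\tau_*)=cM_*^d/\tau_*$, so that $x\ge\max(\alpha,\delta\sqrt n)$. By~\eqref{I-facts}, $-\log(1-\tau_*)\le CI_*\le C\sqrt n$. Hence~\eqref{Fstar} gives $e^{F_*+G_*}\ge C^{-n}x^n$. The ratio of the two is at most $C^nx^{m_0-n}\le e^{-n}$.
\end{proof}

For very large weights $\sigma$ stays bounded, and a direct argument takes over. Put
\[
\Lambda=\frac{c\,n^{d+1}}{(d+1)\alpha}.
\]

\begin{prop}\label{prop:poisson}
Uniformly for $\Lambda\le n^{1/3}$,
\[
\sum_{N\ge0}\left|\alpha^{-N}T_{n,n-N}-\frac{\Lambda^N}{N!}\right|=\Ord{e^\Lambda\,\frac{1+\Lambda^2}n}.
\]
\end{prop}

\begin{proof}
Let $p_m=\sum_{k\le m}w(k)$ and $\bar w=\max_{k\le n}w(k)$. Coefficientwise, the logarithm of the product in~\eqref{T-def} lies between $p_mt$ and $-(p_n/\bar w)\log(1-\bar wt)$. Therefore
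\[
\frac{p_{n-N}^N}{N!}\le T_{n,n-N}\le\frac1{N!}\prod_{j=0}^{N-1}(p_n+j\bar w).
\]
We have $\bar w=\Ord{\alpha\Lambda/n}$, and $p_{n-N}=\alpha\Lambda(1+\Ord{(N+1)/n})$ for $N\le\sqrt n$. So $\alpha^{-N}T_{n,n-N}$ equals $\frac{\Lambda^N}{N!}(1+\Ord{N^2/n})$ for $N\le\sqrt n$, and it is at most $(C\Lambda)^N/N!$ for all $N$. The terms with $N\le\sqrt n$ contribute $\Ord{e^\Lambda(\Lambda+\Lambda^2)/n}$. The others contribute $\Ord{1/n}$, because $\Lambda\le n^{1/3}$.
\end{proof}

\begin{theorem}[Asymptotic weighted number of histories]\label{thm:Z}
Let $w$ be a growth rule, let $\tau$ and $\sigma$ be given by~\eqref{saddle}, and let $I=I(\tau)$. Write
\[
Z_n(\alpha)=\frac{\alpha^n\,e^{-d\nu(1-1/I)}}{(1-\tau)^\nu\sqrt{1+\tau I}}\;(1+\varepsilon_{n,\alpha}).
\]
Then $\varepsilon_{n,\alpha}=\Ord{\sigma^{-2}}$ uniformly for all $n$ and $\alpha>0$ with $\sigma\ge\sigma_0$. Moreover, $\varepsilon_{n,\alpha}=\Ord{n^{-1/3}}$ as $n\to\infty$, uniformly for all $\alpha\ge1$.
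\end{theorem}

\begin{proof}
By Poisson summation, for fixed $j\ge0$ and $y$ as in Proposition~\ref{prop:profile},
\begin{equation}\label{gauss}
\sum_{m\in\mathbb Z}y^je^{-y^2/2}=\sigma\int_{\mathbb R}u^je^{-u^2/2}\dd u+\Ord{e^{-\sigma}}.
\end{equation}
Summing Proposition~\ref{prop:profile} over $m$ gives $Z_n(\alpha)=\sqrt{2\pi}\,\sigma e^{F_*+G_*}(1+\Ord{\sigma^{-2}})$. By~\eqref{Fstar} this is the first claim.

Now let $\alpha\ge1$. Equation~\eqref{saddle} can be written as
\begin{equation}\label{tauLambda}
\frac{\nu\tau}{d+1}=\Lambda\left(\frac\nu n\right)^{d+1}\frac{1-\tau}{I^d}.
\end{equation}
Suppose that $\Lambda\ge n^{1/3}$. If $\tau\le1/2$, then $\sigma^2\asymp\Lambda$. If $\tau>1/2$, then $I=\Ord{\log n}$ by~\eqref{saddle} and~\eqref{I-facts}, so $\sigma^2\ge\delta n/\log^2n$. In both cases the first claim suffices.

Suppose that $\Lambda<n^{1/3}$. Then $\tau=\Ord{\Lambda/n}$ and $I=1+\tau/(d+1)+\Ord{\tau^2}$. By~\eqref{tauLambda}, the main term of the theorem is
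\[
\alpha^n\exp\left(\frac{\nu\tau}{d+1}+\Ord{n\tau^2+\tau}\right)=\alpha^ne^\Lambda\left(1+\Ord{\frac{1+\Lambda^2}n}\right).
\]
Proposition~\ref{prop:poisson} gives the same estimate for $Z_n(\alpha)$.
\end{proof}

For quadratic rules the formula is elementary. Let $s(y)>0$ solve $s\cosh s=y\sqrt{c/\alpha}$, and put
\[
Q(y)=2y\left(\log\cosh s(y)-1+\frac{\tanh s(y)}{s(y)}\right).
\]
Differentiation gives $s'(y)=s/(y(1+s\tanh s))$ and $Q'(y)=2\log\cosh s(y)$.

\begin{cor}\label{cor:quadratic}
Let $d=2$ and $s=s(\nu)$. Uniformly for $\alpha\ge1$,
\begin{equation}\label{quadratic}
Z_n(\alpha)\sim\frac{\alpha^ne^{Q(\nu)}}{\sqrt{1+s\tanh s}} .
\end{equation}
If $\alpha>0$ is fixed and $\omega$ solves $\omega e^\omega=2n\sqrt{c/\alpha}$, then
\[
Z_n(\alpha)=\alpha^n\left(\frac{e^\omega}2\right)^{2n+2b}\frac{e^{-2n+2n/\omega}}{\sqrt{1+\omega}}\left(1+\Ord{\frac{\log^2n}n}\right).
\]
\end{cor}

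\begin{proof}
With $\tau=\tanh^2s$ we have $I=s\coth s$, and~\eqref{saddle} becomes $s=s(\nu)$. This gives~\eqref{quadratic}. For fixed $\alpha$ we have $\sigma^2\asymp n/\log^2n$ and $s(n)=\omega+\Ord{e^{-2\omega}}$, where $e^{-2\omega}\asymp n^{-2}\log^2n$. It remains to insert $s(\nu)=s(n)+\Ord{1/n}$ and $Q(\nu)=Q(n)+2b\log\cosh s(n)+\Ord{1/n}$.
\end{proof}

\begin{remark}
For $\alpha=1$, the choices $(c,b)=(\frac12,-\frac12)$ and $(c,b)=(1,0)$ give Theorems~1 and~3 of~\cite{ABDG}, now with an error term. For the DIG-model with $n=7$, the right side of~\eqref{quadratic} is about $2.83\cdot10^4$, and the exact value is $27913$.
\end{remark}

\section{Distribution of the number of vertices}\label{sec:vertices}

Choose a history of length $n$ with probability proportional to its weight, and let $U_n$ be its number of vertices. Thus $\PP(U_n=m)=\alpha^mT_{n,m}/Z_n(\alpha)$.

\begin{theorem}[Limit laws for the number of vertices]\label{thm:U}
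Let $w$ be a growth rule and let $\tau,I,\sigma$ be as in Theorem~\ref{thm:Z}. Uniformly for all $n$ and $\alpha>0$ with $\sigma\ge\sigma_0$,
\[
\EE[U_n]=\frac\nu I-b+\frac{\tau I\,\bigl(1+(d-1)(1-\tau)I\bigr)}{2d\,(1+\tau I)^2}+\Ord{\frac1\sigma},\qquad\Var(U_n)=\sigma^2+\Ord1 .
\]
Moreover, with $\Phi$ the standard normal distribution function,
\begin{align*}
\sup_{m\in\mathbb Z}\left|\sigma\,\PP(U_n=m)-\Phi'\!\left(\frac{m-\EE[U_n]}\sigma\right)\right|&=\Ord{\frac1\sigma},\\
\sup_{x\in\mathbb R}\left|\PP\!\left(\frac{U_n-\EE[U_n]}{\sqrt{\Var(U_n)}}\le x\right)-\Phi(x)\right|&=\Ord{\frac1\sigma}.
\end{align*}
If $\Lambda\le n^{1/3}$, then the total variation distance between $n-U_n$ and the Poisson distribution with mean $\Lambda$ is $\Ord{(1+\Lambda^2)/n}$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:profile} and Theorem~\ref{thm:Z} give, with $y=(m+b-M_*)/\sigma$,
\begin{equation}\label{local}
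\sigma\,\PP(U_n=m)=\Phi'(y)\left(1+\frac{g_1y+g_3y^3}\sigma\right)+\Ord{\frac{e^{-\delta|y|}}{\sigma^2}}.
\end{equation}
Multiplying by $y$ and by $y^2$ and using~\eqref{gauss}, we get
\[
\EE[U_n]=M_*-b+g_1+3g_3+\Ord{1/\sigma},\qquad\EE\left[(U_n+b-M_*)^2\right]=\sigma^2+\Ord1 .
\]
The formula for the variance follows. In the notation of the proof of Lemma~\ref{lem:phase}, at $M=M_*$,
\[
g_1+3g_3=-\tfrac12\partial\log D+\tfrac12\partial\log v=-\tfrac12\partial\log(1+\tau I).
\]
By~\eqref{I-facts}, the $\tau$-derivative of $\tau I$ is $\bigl(1+(d-1)(1-\tau)I\bigr)/(d(1-\tau))$. Together with~\eqref{partial} this gives the mean.

Since $\EE[U_n]=M_*-b+\Ord1$, the local limit theorem is contained in~\eqref{local}. Summing~\eqref{local} over $y\le x$ and comparing with an integral gives $\Phi(x)+\Ord{1/\sigma}$. Passing to the exact mean and variance changes this by $\Ord{1/\sigma}$. The last assertion follows from Proposition~\ref{prop:poisson}.
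\end{proof}

The rate $1/\sigma$ in the central limit theorem cannot be improved, because $U_n$ has an atom of that order. We now read off the effect of the weight.

\begin{cor}\label{cor:phases}
Let $\alpha=\alpha_n\ge1$ and $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\alpha=o(n^d)$ and $L=\log(n^d/\alpha)$, then $\EE[U_n]\sim d\cdot n/L$ and $\Var(U_n)\sim d\cdot n/L^2$.
\item[(ii)] If $\alpha/n^d\to\gamma\in(0,\infty)$, then $\EE[U_n]\sim n/I(\tau)$ and $\Var(U_n)\asymp n$, where $\tau$ solves $c(1-\tau)=\gamma\tau I(\tau)^d$. Every limiting proportion of vertices in $(0,1)$ arises from exactly one $\gamma$.
\item[(iii)] If $\alpha/n^d\to\infty$ and $\alpha=o(n^{d+1})$, then $\EE[n-U_n]\sim\Var(U_n)\sim\Lambda$.
\item[(iv)] If $\alpha/n^{d+1}\to\gamma\in(0,\infty)$, then $n-U_n$ converges to the Poisson distribution with mean $c/((d+1)\gamma)$.
\end{enumerate}
In cases \textup{(i)--(iii)}, $U_n$ satisfies the local and central limit theorems of Theorem~\ref{thm:U}.
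\end{cor}

\begin{proof}
In case (i) we have $\tau\to1$, and~\eqref{saddle} and~\eqref{I-facts} give $L=d(I+\log I)+\Ord1$. Hence $I\sim L/d$ and $\sigma^2\sim n/(d\cdot I^2)$. In case (ii), $\tau$ converges to the stated root, which depends monotonically on $\gamma$. In case (iii) we have $\tau\to0$, and both $\nu-\nu/I$ and $\sigma^2$ are asymptotic to $\nu\tau/(d+1)\sim\Lambda$ by~\eqref{tauLambda}. In all three cases $\sigma\to\infty$. Now apply Theorem~\ref{thm:U}, whose last assertion gives (iv).
\end{proof}

\begin{remark}
Let $d=2$, let $\alpha$ be fixed, and let $\omega$ be as in Corollary~\ref{cor:quadratic}. The quantity $\nu/I=\sqrt{\alpha/c}\,\sinh s(\nu)$ has $\nu$-derivative $1/(1+s\tanh s)$, so it equals $n/\omega+b/(1+\omega)+\Ord{n^{-1}\log n}$. Theorem~\ref{thm:U} therefore gives
\[
\EE[U_n]=\frac n\omega-\frac{b\,\omega}{1+\omega}+\frac\omega{4(1+\omega)^2}+\Ord{\frac{\log n}{\sqrt n}}.
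\]
For the UIG-model, the remark closing~\cite[Section~3]{ABDG} reports numerical evidence that $\EE[U_n]-n/\omega$ is bounded. We see that it converges to $1/2$.
\end{remark}

\section{Connected components in the graph models}\label{sec:components}

By Corollary~\ref{cor:phases}(ii), the proportion of vertices varies smoothly across the window $\alpha\asymp n^d$. Phase transitions do occur in the structure of the graph. In this section $w$ is one of the four graph models, and directions of edges are ignored when forming components. In each model, two distinct vertices can be joined in $2c$ ways.

We use the following special case of results of Bollob\'as, Janson and Riordan~\cite[Theorems~3.1 and~3.9]{BJR}. Let $\kappa$ be a bounded, continuous, symmetric, nonnegative function on $(0,1]^2$ that is positive almost everywhere. Let $\mathcal G(m,\kappa)$ be the graph on $\{1,\dots,m\}$ whose edges $ij$ are present independently with probabilities $\min(1,\kappa(i/m,j/m)/m)$. Then its largest component has $(\rho(\kappa)+o_{\PP}(1))m$ vertices, and this remains true after adding or deleting $o_{\PP}(m)$ edges. The constant $\rho(\kappa)$ is positive if and only if the integral operator with kernel $\kappa$ has norm greater than $1$ on $L^2(0,1)$.

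\begin{theorem}[The giant component]\label{thm:giant}
Let $s_0=1.1996\ldots$ be the positive root of $s\tanh s=1$, and put
\[
\gamma_0=\frac c{(s_0\cosh s_0)^2}=c\cdot0.2120\ldots
\]
If $\alpha/n^2\to\gamma\in(0,\infty)$, then the proportion of vertices in the largest component converges in probability to a constant. This constant is positive if and only if $\gamma<\gamma_0$.
\end{theorem}

\begin{proof}
Let $s\cosh s=\sqrt{c/\gamma}$ and $\tau=\tanh^2s$. By Corollary~\ref{cor:phases}, we may condition on $U_n=m$ for a sequence $m$ with $n/m\to I(\tau)$. Let $\tau_m\to\tau$ be the corresponding parameter in Theorem~\ref{thm:T}, and put $q_k=\tau_mw(k)/w(m)$.

\medskip\noindent
\emph{Step 1: The times of edge creation.}
We use a conditioning device familiar from random partitions~\cite{Fristedt}. Let $X_k$ be the number of edges created while there are exactly $k$ vertices. The vector $(X_k)_{k\le m}$ is distributed as independent geometric variables, with $\PP(X_k=j)=(1-q_k)q_k^j$, conditioned to have sum $N$. The conditioning event has probability
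\[
T_{n,m}\left(\frac{\tau_m}{w(m)}\right)^Ne^{-K(-\log\tau_m)}\asymp n^{-1/2},
\]
by Theorem~\ref{thm:T} and Lemma~\ref{lem:product}. Without conditioning, Kolmogorov's inequality shows that some partial sum deviates from its mean by more than $n^{5/6}$ with probability $\Ord{n^{-2/3}}$. Hence, also after conditioning,
\begin{equation}\label{lln}
\sum_{k\le ym}X_k=m\int_0^y\frac{\tau t^2}{1-\tau t^2}\dd t+o_{\PP}(m)\qquad\text{uniformly in }y\in[0,1].
\end{equation}
Given $(X_k)$, the edges are independent, each uniform among the $w(k)$ possibilities available at its creation.

\medskip\noindent
\emph{Step 2: Reduction to independent edges.}
Build a second multigraph in the same way from independent Poisson variables $X_k'$ with means $q_k/(1-q_k)$. These also satisfy~\eqref{lln}, so the total numbers of edges differ by $o_{\PP}(m)$.

Let $k_j$ and $k_j'$ be the numbers of vertices at the creation of the $j$-th edge in the two graphs. The integral in~\eqref{lln} is continuous and strictly increasing. So for each $\varepsilon>0$ we have $k_j/k_j'\to1$ in probability, uniformly over all $j\ge\varepsilon m$ for which both edges exist. The sets of possible edges are nested, so the two $j$-th edges can be coupled to coincide with probability $w(\min(k_j,k_j'))/w(\max(k_j,k_j'))$. As $\varepsilon$ is arbitrary, the two graphs then differ in $o_{\PP}(m)$ edges.

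In the second graph, the numbers of edges joining the pairs $i<j$ are independent Poisson variables with means
\[
\frac{2c\,\tau_m}{w(m)}\sum_{k=j}^m\frac1{1-q_k}=\frac{\kappa_\tau(i/m,j/m)+o(1)}m,\qquad
\kappa_\tau(x,y)=\int_{\max(x,y)}^1\frac{2\tau\dd t}{1-\tau t^2},
\]
uniformly in $i$ and $j$. Its underlying simple graph can thus be coupled with $\mathcal G(m,\kappa_\tau)$ so that they differ in $o_{\PP}(m)$ edges. By the result quoted above, the proportion of vertices in the largest component tends to $\rho(\kappa_\tau)$.

\medskip\noindent
\emph{Step 3: The norm of the operator.}
The operator with kernel $\kappa_\tau$ is
\[
(\mathcal T_\tau f)(y)=\int_y^1\frac{2\tau}{1-\tau t^2}\int_0^tf(x)\dd x\dd t .
\]
Take $\tau_0=\tanh^2s_0$ and $f(y)=1-z\artanh z$, where $z=\sqrt{\tau_0}\,y$. Then $f>0$ on $[0,1)$, and $\int_0^yf=\bigl(z+(1-z^2)\artanh z\bigr)/(2\sqrt{\tau_0})$. Therefore
\[
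(\mathcal T_{\tau_0}f)(y)=\int_z^{\tanh s_0}\left(\frac u{1-u^2}+\artanh u\right)\dd u=s_0\tanh s_0-z\artanh z=f(y).
\]
By Schur's test, a symmetric nonnegative kernel with a positive eigenfunction has norm equal to the eigenvalue. So $\|\mathcal T_{\tau_0}\|=1$. Since $\kappa_\tau/\tau$ increases with $\tau$, we have $\|\mathcal T_\tau\|>1$ exactly when $\tau>\tau_0$, that is, when $\gamma<\gamma_0$.
\end{proof}

\begin{remark}
At the threshold there are asymptotically $I(\tau_0)-1=s_0^2-1=0.4392\ldots$ edges per vertex, in all four models. In the Erd\H os--R\'enyi graph the corresponding value is $1/2$.
\end{remark}

Connectivity is lost at a much smaller weight. We call a vertex isolated if it meets no edge and no loop.

\begin{theorem}[Connectivity]\label{thm:conn}
Fix $\gamma\in(0,\infty)$ and let $\alpha\sim4c\gamma\,n/\log^2n$. With probability tending to one, the graph consists of one component together with isolated vertices. The number of isolated vertices converges to the Poisson distribution with mean $\gamma$. In particular, the graph is connected with probability $e^{-\gamma}+o(1)$.
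\end{theorem}

\begin{proof}
We keep $\alpha=\alpha_n$ and write $Z_j=Z_j(\alpha)$. The equation $s\cosh s=\nu\sqrt{c/\alpha}$ gives $s(\nu)\sim\frac12\log n$ and $\cosh^2s(\nu)\sim n/\gamma$. By~\eqref{quadratic}, uniformly for $j\le n/2$,
\begin{equation}\label{ratio}
\frac{Z_{n-j}}{Z_n}\sim\exp\left(-\int_{\nu-j}^\nu\log\left(\alpha\cosh^2s(y)\right)\dd y\right),\qquad\alpha\cosh^2s(y)=\frac{cy^2}{s(y)^2}.
\end{equation}

Any union of components of a history is again a history, and any interleaving of two histories is a history. Hence the $j$-th factorial moment of the number of isolated vertices is
\[
n(n-1)\cdots(n-j+1)\,\alpha^j\,\frac{Z_{n-j}}{Z_n}\longrightarrow\gamma^j .
\]
This proves the Poisson limit.

Let $Z_j^{\mathrm c}$ be the total weight of the connected histories of length $j$. The expected number of components made of $j$ steps is $e_j=\binom njZ_j^{\mathrm c}Z_{n-j}/Z_n$. At most one component uses more than $n/2$ steps, so it remains to show that $\sum_{2\le j\le n/2}e_j\to0$.

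\emph{Small components: $2\le j\le n^{9/10}$.}
By~\eqref{ratio}, $\binom njZ_{n-j}/Z_n\le(C/(j\alpha))^j$. A connected history of length $j\ge2$ with $m$ vertices has $j-m\ge j/3$. Further, $T_{j,m}\le\binom jmw(m)^{j-m}\le2^jj^{2(j-m)}$. As $j/\alpha\le n^{-1/11}$ for large $n$, we get
\[
e_j\le C^j\sum_{1\le m\le2j/3}j^{-m}(j/\alpha)^{j-m}\le j\left(Cn^{-1/33}\right)^j .
\]
The sum of these bounds tends to zero.

\emph{Large components: $n^{9/10}<j\le n/2$.}
Now $s(j+b)\ge(\frac25+o(1))\log n$, while $s(y)\le(\frac12+o(1))\log n$ for $y\le\nu$. So~\eqref{quadratic}, \eqref{ratio} and Stirling's formula give, uniformly in $j$,
\[
Z_j^{\mathrm c}\le Z_j\le\left(\frac{25c}{4\log^2n}\right)^jj!^2\,e^{o(j)},\qquad
\frac{Z_{n-j}}{Z_n}\le\left(\frac{\log^2n}{4c}\right)^j\left(\frac{(n-j)!}{n!}\right)^2e^{o(j)}.
\]
Since $\binom nj\ge2^j$, it follows that $e_j\le\binom nj^{-1}(25/16)^je^{o(j)}\le(25/32)^je^{o(j)}$. This sum also tends to zero.
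\end{proof}

\section{Conclusion}

The asymptotic number of weighted histories depends on the growth rule only through its degree and its two leading coefficients, and one formula covers all weights $\alpha\ge1$. For graphs, increasing the weight produces three changes in turn. Isolated vertices appear at $\alpha\asymp n/\log^2n$. The vertices become a positive proportion of the steps at $\alpha\asymp n^2$, and within this window the giant component vanishes at $\gamma_0n^2$. Finally, the number of edges becomes bounded at $\alpha\asymp n^3$.

Some questions remain. We have not derived complete asymptotic expansions, and we do not claim that the error terms in Theorems~\ref{thm:T} and~\ref{thm:Z} are sharp. The results on components are proved for graphs only, and the critical window around $\gamma_0n^2$ has not been examined.

\begin{thebibliography}{99}

\bibitem{ABDG0} N.~Azzouz, O.~Bodini, F.~Durand and B.~Gittenberger, Asymptotic analysis of generating functions arising from dynamic graphs, in \emph{AofA 2026}, LIPIcs 381, Paper No.~30, 2026.

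\bibitem{ABDG} N.~Azzouz, O.~Bodini, F.~Durand and B.~Gittenberger, Asymptotic enumeration of histories and limit laws in two random graph evolution models, arXiv:2611.22535, 2026.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan, The phase transition in inhomogeneous random graphs, \emph{Random Structures Algorithms} 31 (2007), 3--122.

\bibitem{Comtet} L.~Comtet, Nombres de Stirling g\'en\'eraux et fonctions sym\'etriques, \emph{C. R. Acad. Sci. Paris S\'er. A} 275 (1972), 747--750.

\bibitem{Fristedt} B.~Fristedt, The structure of random partitions of large integers, \emph{Trans. Amer. Math. Soc.} 337 (1993), 703--735.

\bibitem{GLN1} W.~Gawronski, L.~L.~Littlejohn and T.~Neuschel, Asymptotics of Chebyshev--Stirling and Stirling numbers of the second kind, arXiv:1308.6803, 2013.

\bibitem{GLN2} W.~Gawronski, L.~L.~Littlejohn and T.~Neuschel, On the asymptotic normality of the Legendre--Stirling numbers of the second kind, arXiv:1408.0477, 2014.

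\bibitem{Harper} L.~H.~Harper, Stirling behavior is asymptotically normal, \emph{Ann. Math. Statist.} 38 (1967), 410--414.

\bibitem{HLZ} H.-K.~Hwang, C.-Y.~Li and V.~Zacharovas, Elementary asymptotics for the Stirling numbers of the second kind: the central range, arXiv:2605.29633, 2026.

\bibitem{KMP} Z.~Kabluchko, A.~Marynych and H.~Pitters, Mod-$\varphi$ convergence of Stirling distributions and limit theorems for zeros of their generating functions, arXiv:2209.06808, 2022.

\bibitem{Krapivsky} P.~L.~Krapivsky, Randomly growing uniform hypergraphs, arXiv:2611.14824, 2026.

\bibitem{MW} L.~Moser and M.~Wyman, Stirling numbers of the second kind, \emph{Duke Math. J.} 25 (1958), 29--43.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Temme} N.~M.~Temme, Asymptotic estimates of Stirling numbers, \emph{Stud. Appl. Math.} 89 (1993), 233--243.

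\end{thebibliography}

\end{document}
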